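# Exact optimality of the hexagonal array for the conductivity of dilute and of dense disk packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which macroscopically isotropic arrangement of identical conducting disks, at a given area fraction, has the least effective conductivity? The expected answer is the hexagonal array. We prove this exactly, with uniqueness, in two ranges: at small area fraction for every contrast, and near close packing for high contrast. The thresholds do not depend on the arrangement or on the number of disks per period. We also improve the Hashin–Shtrikman bound for identical disks at every area fraction, by a term of sharp order. The main tool is the renormalized energy that Gérard-Varet and Hillairet used for the viscosity of suspensions, applied here to the residual of the Weierstrass differential equation.

## 1. The problem and the results

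A *packing* is a set $Z\subset\mathbb C$, periodic under some lattice $L$, whose points are at mutual distance at least $2a$. Let $z_1,\dots,z_n$ represent $Z$ in $\mathbb T=\mathbb C/L$. Let $D_j$ be the open disk of radius $a$ about $z_j$, and put
$$D=\bigcup_j D_j,\qquad \Omega=\mathbb T\setminus D,\qquad \phi=|D|/|\mathbb T|.$$
The conductivity $\sigma_Z$ equals $\sigma\ne1$ in $D$ and $1$ in $\Omega$. The effective tensor $A$ is defined by
$$e\cdot Ae=\inf_{f\in C^\infty(\mathbb T)}\frac1{|\mathbb T|}\int_{\mathbb T}\sigma_Z|e+\nabla f|^2 .$$
For $\sigma=\infty$, the matrices $A^{-1}$ and $(A-I)^{-1}$ are defined as limits. The hexagonal array with the same $\phi$ and $\sigma$ has a scalar tensor $hI$.

**Problem** (see [MR, Mit]). Show that every packing with scalar $A$ has $A\ge h$ if $\sigma>1$, and $A\le h$ if $\sigma<1$.

Put $\beta=(\sigma-1)/(\sigma+1)$, and define the *deficit* $\Delta$ by
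$$1+\operatorname{tr}(A-I)^{-1}=\frac{1-\beta^2\Delta}{\beta\phi}.\tag{1.1}$$
Let $\Delta^*$ be the deficit of the hexagonal array.

### Previous results

- The Hashin–Shtrikman bound [HS], in the trace form of Murat–Tartar and Lurie–Cherkaev (see [Mil]), says that $\Delta\ge0$. For the hexagonal array, $\Delta^*\sim0.0754\,\phi^6$ as $\phi\to0$ [PMM].
- Kozlov [Ko] and Berlyand–Mityushev [BM] found periodic arrays to be extremal among their random perturbations, in dilute expansions.
- Mityushev and Rylko [MR] concluded that the hexagonal array is optimal at low concentration. As far as I know, their argument compares the first coefficients of the expansion in $\phi$. Such a comparison gives no threshold valid for all packings, because a competitor can have coefficients arbitrarily close to the hexagonal ones.
- Near close packing, Mityushev [Mit] treats the leading-order network approximation, within a fixed class of Delaunay graphs.
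- The 2026 results on Coulomb crystallization and universal optimality [C1, C2, C3] concern pair energies. They do not cover $\Delta$, which starts with a three-body term and contains interactions of all orders.

### New results

Choose units in which the hexagonal lattice with the density of $Z$ has spacing $1$. Let $\theta_j$ be the Hausdorff distance from $(Z-z_j)\cap B(0,5/4)$ to the nearest rotation of $\{0\}\cup\{w:w^6=1\}$, truncated at $1$. Write $\operatorname{Av}$ for $\frac1n\sum_j$.

**Theorem 1.** There are absolute constants $\phi_0,c>0$ such that, for every packing with $\phi\le\phi_0$ and every $\sigma\in[0,\infty]\setminus\{1\}$,
$$\Delta\ge\Delta^*+c\,\phi^6\operatorname{Av}\theta_j^2 .$$
In particular $\operatorname{tr}|A-I|^{-1}\le 2/|h-1|$. Equality holds only if $Z$ is a translate of a hexagonal lattice.

**Corollary 2.** There is an absolute $c>0$ such that $\Delta\ge c\phi^6$ for every packing and every $\sigma\neq1$. The exponent $6$ is sharp. For scalar $A$ and $\sigma>1$ this reads
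$$A\ge1+\frac{2\beta\phi}{1-\beta\phi-c\beta^2\phi^6}.$$

**Theorem 3.** There is an absolute $\delta_0>0$ such that every packing with $\phi=\frac{\pi}{\sqrt{12}}(1+\delta/2)^{-2}$ and $0<\delta\le\delta_0$ satisfies
$$\operatorname{tr}A\le2h\quad\text{if }0\le\sigma\le\delta^2,\qquad\quad \operatorname{tr}A^{-1}\le2/h\quad\text{if }\delta^{-2}\le\sigma\le\infty .$$
Equality holds only if $Z$ is a translate of a hexagonal lattice.

These are inequalities for the full continuum problem, with no error term. They assume no isotropy, no bound on $n$, and no separation beyond non-overlap. I do not solve the problem for the remaining values of $(\phi,\sigma)$, and I do not compute $\phi_0$ or $\delta_0$.

### Method

Gérard-Varet and Hillairet [GH], following the Coulomb gas method [RS], control singular lattice sums by an energy. They replace each point singularity, inside a small ball, by the solution of the interior Dirichlet problem.

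We apply this device to $V=u''-6u^2$, where $u$ is the dipole field of the packing. The energy of the regularized $V$ is an explicit multiple of the first two terms of the deficit. A good packing therefore almost solves the Weierstrass equation $u''=6u^2$, and so it is locally hexagonal.

The link between vanishing lattice sums and differential equations for $u$ is familiar from [AMM]. The plan of proving local rigidity and then cancelling linear terms is that of [Th]. Theorem 3 has a separate proof, which uses neck estimates in the manner of [Ke, BK] and saturated Delaunay triangulations as in [CW].

## 2. A formula for the deficit

In Sections 2–5 we take $|\mathbb T|=n\sqrt3/2$, so that $\phi=2\pi a^2/\sqrt3$. Constants $C,c$ and those in $O(\cdot)$ are absolute, and $a$ is small from Section 3 on. We assume $0<|\beta|<1$. All estimates are uniform in $\beta$, so they pass to $\beta=\pm1$. Functions on $\mathbb T$ are identified with periodic functions on $\mathbb C$.

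Let $u$ be the $L$-elliptic function with principal part $(z-z_j)^{-2}$ at each $z_j$ and no other poles. Write
$$u(z_j+w)=w^{-2}+\sum_{m\ge2}(m-1)S_m(j)\,w^{m-2},$$
and fix the additive constant by $\operatorname{Av}S_2=0$. For $m\ge3$ we have $S_m(j)=\sum_{z\in Z\setminus\{z_j\}}(z-z_j)^{-m}$.

Let $\omega=e^{i\pi/3}$ and $\Lambda=\mathbb Z+\omega\mathbb Z$. For $Z=\Lambda$, the function $u$ is the Weierstrass function $\wp$, and $\wp''=6\wp^2$. Its sums $S_m$ are denoted $G_m$. They are real and bounded, they vanish unless $6\mid m$, and $G_6\ne0$.

Represent a vector $(E_1,E_2)$ by $E_1-iE_2$. Let $\mathcal B$ be the real-linear self-adjoint contraction of $L^2(\mathbb T;\mathbb C)$ that equals $0$ on constants, $-1$ on gradients, and $+1$ on mean-zero divergence-free fields. Then $\mathcal B\partial f=-\partial\bar f$. So $\mathcal B$ is antilinear, and $\mathcal Bp$ is the mean-zero solution of $\bar\partial\mathcal Bp=-\partial\bar p$.

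Put $e_k^j=1_{D_j}((z-z_j)/a)^k$. Apply $\partial\bar\partial=\bar\partial\partial$ to the continuous function equal to $\bar w^{k+1}$ for $|w|<a$ and to $a^{2k+2}w^{-k-1}$ elsewhere. This gives
$$\mathcal Be_k^j=\sum_{z'\in z_j+L}1_{|z-z'|>a}\Big(\frac a{z-z'}\Big)^{k+2}\qquad(k\ge1).\tag{2.1}$$
For $k=0$ it gives $\mathcal B1_D=a^2\big(u-\sum_j1_{D_j}(z-z_j)^{-2}\big)+\text{const}$.

Give $L^2(D;\mathbb C)$ the inner product $\langle p,q\rangle=|D|^{-1}\operatorname{Re}\int_Dp\bar q$. Let $\Pi$ be the projection onto mean-zero functions, and set
$$T=1_D\mathcal B1_D,\qquad T_0=\Pi T\Pi,\qquad g=\Pi T1.$$
Then
$$g=\sum_j\sum_{m\ge2}(m-1)a^mS_m(j)e^j_{m-2},\qquad J:=\|g\|^2=\sum_{m\ge2}(m-1)a^{2m}\operatorname{Av}|S_m|^2.\tag{2.2}$$

The next lemma is a form of the standard operator representation (see [Mil]).

**Lemma 2.1.** We have $\Delta=\langle g,(1-\beta^2T_0^2)^{-1}g\rangle$. Consequently, for all mean-zero $s$ and $q$,
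$$\Delta\ge J+2\beta\langle Ts,g+q\rangle-\|s\|^2-\|q\|^2.\tag{2.3}$$
Equality holds when $g+q=(1-\beta^2T_0^2)^{-1}g$ and $s=\beta T_0(g+q)$.

*Proof.* Let $E$ be the electric field with mean $e$, and let $p=(\sigma_Z-1)E$. Then $\mathcal Bp=(\sigma_Z+1)E-(A+I)e$, so $(\beta^{-1}-T)p=(A+I)e$ on $D$. The mean $\xi$ of $p$ over $D$ satisfies $\phi\xi=(A-I)e$. Eliminating $\Pi p$ gives
$$\phi\,\xi\cdot(A+I)(A-I)^{-1}\xi=\beta^{-1}|\xi|^2-\langle\xi,T\xi\rangle-\beta\langle\bar\xi g,(1-\beta T_0)^{-1}\bar\xi g\rangle .$$
Add the cases $\xi=1$ and $\xi=i$. By antilinearity the middle terms cancel, and the last terms combine through
$$(1-\beta T_0)^{-1}+(1+\beta T_0)^{-1}=2(1-\beta^2T_0^2)^{-1}.$$
Comparing with (1.1) gives the formula for $\Delta$.

Hence $\Delta$ is the maximum of $2\langle g,p\rangle-\|p\|^2+\beta^2\|T_0p\|^2$ over mean-zero $p$. Take $p=g+q$ and use $\beta^2\|T_0p\|^2\ge2\beta\langle T_0p,s\rangle-\|s\|^2$. ∎

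## 3. The Weierstrass residual and local rigidity

Let $V=u''-6u^2$, and define
$$\varepsilon_j=\sup_{\Omega\cap B(z_j,10)}|V|,\qquad \mathcal E=\operatorname{Av}\min(1,\varepsilon_j^2),$$
$$Q=\operatorname{Av}\big(a^{-8}|S_2|^2+2a^{-6}|S_3|^2+3a^{-4}|S_4|^2\big).$$
Thus $a^{12}Q$ is the sum of the first three terms of $J$.

**Lemma 3.1 (renormalized energy).** $\mathcal E\le CaQ$.

*Proof.* Near $z_j$,
$$V(z_j+w)=-12S_2w^{-2}-24S_3w^{-1}-(30S_4+6S_2^2)+O(w).$$
In each $D_j$, replace $w^{-2}$ and $w^{-1}$ by the harmonic extensions $\bar w^2/a^4$ and $\bar w/a^2$ of their boundary values. The resulting function $V^a$ is Lipschitz on $\mathbb T$. Its derivative $\bar\partial V^a$ vanishes in $\Omega$ and equals $-24(S_2\bar w/a^4+S_3/a^2)$ in $D_j$. Therefore
$$\int_{\mathbb T}|\partial V^a|^2=\int_{\mathbb T}|\bar\partial V^a|^2=288\pi\sum_j\big(a^{-4}|S_2|^2+2a^{-2}|S_3|^2\big)\le288\pi\,na^4Q .$$

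Let $E_j^2=\int_{B(z_j,30)}|\nabla V^a|^2$. Any ball of radius $30$ contains at most $Ca^{-2}$ centres, so $\operatorname{Av}E_j^2\le Ca^2Q$.

Since $\bar\partial V^a$ is affine on each disk, it is bounded by $CE_j/a$ on $B(z_j,20)$. Let $H$ be the Cauchy transform of $1_{B(z_j,20)}\bar\partial V^a$. Use this sup bound within distance $a$ of the singularity of the kernel, and Cauchy–Schwarz elsewhere. This gives $|H|\le CE_j|\log a|^{1/2}$ on $B(z_j,20)$.

The function $V^a-H$ is holomorphic on that ball. By Poincaré's inequality and the mean value property, the oscillation of $V^a$ on $B(z_j,10)$ is at most $CE_j|\log a|^{1/2}$.

Finally, $\min(1,|V^a(z_j)|^2)\le C(|S_4|^2+|S_2|^2)$. Hence $\mathcal E\le Ca^2|\log a|\,Q+Ca^4Q$. ∎

For $\tau\ne0$ let $P_\tau(w)=b^{-2}\wp(w/b)$, where $b^6\tau=5G_6$. Let $P_0=w^{-2}$. Then $P_\tau''=6P_\tau^2$ and $P_\tau=w^{-2}+\tau w^4+\cdots$.

**Lemma 3.2.** There is $\tau_0>0$ with the following property. Let $f=w^{-2}+\sum_{k\ge0}f_kw^k$ be holomorphic for $0<|w|\le1$. Suppose that $|f_4|\le\tau_0$, and that $|f''-6f^2|\le\varepsilon\le\tau_0$ on $|w|=1$. Then $y=f-P_{f_4}$ satisfies $|y|+|y'|\le C\varepsilon$ on $|w|\le1$.

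*Proof.* Put $v=f''-6f^2$ and $p=P_{f_4}-w^{-2}$. Subscripts denote Laurent coefficients. We have $y_4=0$ and
$$(k-4)(k+3)\,y_k=v_{k-2}+6\,[y(y+2p)]_{k-2}.\tag{3.1}$$
For $k\ge0$ with $k\ne4$, the numbers $|(k-4)(k+3)|$ are at least $6$, and their reciprocals sum to less than $1$. For small $\tau_0$ we have $\sum|p_k|\le1/8$ and $\varepsilon\le1/8$. So $N_K=\sum_{k\le K}|y_k|$ obeys
$$N_K\le\varepsilon+N_{K-2}(N_{K-2}+1/4).$$
By induction, $N_K\le2\varepsilon$. Using (3.1) again, with Cauchy–Schwarz and $\sum|v_k|^2\le\varepsilon^2$, gives $\sum k|y_k|\le C\varepsilon$. ∎

Define the *local spacing* $\rho_j=|G_6/S_6(j)|^{1/6}\in(0,\infty]$.

**Lemma 3.3.** There is $\varepsilon_0>0$ such that the following holds whenever $\varepsilon_j\le\varepsilon_0$.

1. If $\rho_j\ge2$, no other centre lies within distance $3/2$ of $z_j$.
2. Suppose $1/4\le\rho_j\le4$ and $b^6S_6(j)=G_6$. Then
$$y_{j,b}(w):=b^2u(z_j+bw)-\wp(w)$$
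is holomorphic and $O(\varepsilon_j)$ on $X=\{|w|\le\frac32,\ |w-\omega^k|\ge\frac1{20}\text{ for all }k\}$, and its $w^4$ coefficient is zero. Exactly six other centres lie within $\frac32\rho_j$ of $z_j$. They are $z_j+b(\omega^k+O(\varepsilon_j))$.

*Proof.* We use two facts.

(a) If $P''=6P^2$, then $y=f-P$ solves $y''=(f''-6f^2)+6y(y+2P)$. Take a path of bounded length on which $P$ is bounded. Suppose the residual along the path and the initial values of $y,y'$ are $O(\varepsilon)$, with $\varepsilon$ small. Then Gronwall's lemma gives $y=O(\varepsilon)$ along the path.

(b) If $y-(w-w_1)^{-2}$ is holomorphic on $|w-w_1|\le\alpha$, then $\max|y|\ge\alpha^{-2}$ on the boundary circle. Indeed $\oint(w-w_1)y\,dw=2\pi i$.

*No centre is very close to $z_j$.* Let $2\lambda$ be the distance to the nearest other centre, and suppose $\lambda$ is small. Put $f(w)=\lambda^2u(z_j+\lambda w)$. The rescaled disks have radius $\alpha=a/\lambda\le1$, and the unit circle lies in the rescaled $\Omega$. Since $\rho_j\ge1/4$, we have $f_4=O(\lambda^6)$. By Lemma 3.2, $f-w^{-2}$ and its derivative are $O(\lambda^4)$ on the unit circle.

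Let $w_1$ be a pole with $|w_1|=2$. Go radially from $w_1/2$ to the circle $|w-w_1|=\alpha$, and then around that circle. This path lies in the rescaled $\Omega$ and in $1\le|w|\le3$. Facts (a) and (b) give $1\le C\lambda^4$. So the nearest centre is at distance at least some absolute $r_0$, which we take small.

*Continuation.* Let $P=P_{5S_6(j)}$. Lemma 3.2 at scale $r_0/2$ shows that $u(z_j+\cdot)-P$ and its derivative are $O(\varepsilon_j)$ for $|w|\le r_0/2$.

Let $K$ be the set $\{|w|\le3/2\}$ in case 1 and the set $bX$ in case 2, with $\{|w|<r_0/2\}$ removed. Every point within $2a$ of $K$ is joined to the circle $|w|=r_0/2$ by a polygonal path of bounded length that stays a fixed distance from the poles of $P$.

If the endpoint lies in $\Omega-z_j$, replace each part of the path inside a disk by the shorter boundary arc. This multiplies the length by at most $\pi/2$ and moves the path by at most $2a$. By (a), $u(z_j+\cdot)-P=O(\varepsilon_j)$ at all such endpoints. By (b), no disk meets $z_j+K$. So the estimate holds on all of $K$, and case 1 follows.

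In case 2, integrate $U=b^2u(z_j+bw)$ over $|w-\omega^k|=1/20$. The number of poles inside is $\frac1{2\pi i}\oint(w-\omega^k)U\,dw=1+O(\varepsilon_j)$, hence $1$. The displacement of that pole from $\omega^k$ is $\frac1{4\pi i}\oint(w-\omega^k)^2U\,dw=O(\varepsilon_j)$. ∎

## 4. Cancellation of the linear terms

The errors in Lemma 3.3 are linear in $\varepsilon_j$, whereas $Q$ controls only $\varepsilon_j^2$. Exact optimality requires the linear errors to cancel on average.

A *frame* is a pair $(j,b)$ as in case 2 of Lemma 3.3. A site that carries a frame carries six. For a fixed Lipschitz function $\psi$ supported in $[1/3,3]$, put
$$\mathbb E\,Y=\frac1{6n}\sum_{(j,b)}\psi(|b|)\,Y(j,b).$$

Given a frame, let $z_i=z_j+b(1+d)$ be the neighbour with $d=O(\varepsilon_j)$. Cauchy's formula on $|w-1|=1/20$ gives $b^6S_6(i)=G_6+O(\varepsilon_j)$. So there is a root $b'=b(1+t)$ of $b'^6S_6(i)=G_6$ with $t=O(\varepsilon_j)$. Call $(i,b')$ the *successor* of $(j,b)$. Define the *predecessor* in the same way, using the neighbour near $z_j-b$. Where they produce frames, these two maps are mutually inverse.

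If $\psi(|b|)\ne0$, the successor or predecessor fails to be a frame only when that neighbour has $\varepsilon_i>\varepsilon_0$. Sites carrying frames are $1/5$-separated, so this happens for at most $Cn\mathcal E$ frames. Also $\psi(|b'|)-\psi(|b|)=O(\varepsilon_j)$. Consequently, if $Y(j,b)=O(\varepsilon_j)$, then
$$\mathbb E\,Y(i,b')=\mathbb E\,Y(j,b)+O(\mathcal E),\qquad \mathbb E(\varepsilon_i^2+\varepsilon_j^2)=O(\mathcal E).\tag{4.1}$$
Here the exceptional frames are omitted, which changes the average of any bounded quantity by $O(\mathcal E)$.

**Proposition 4.1.** We have $\mathbb E\,y_{j,b}(w)=O(\mathcal E)$ for $|w|\le0.7$, and $\mathbb E\,d=O(\mathcal E)$.

*Proof.* Put
$$v_{j,b}(w)=b^4V(z_j+bw)=y_{j,b}''-12\wp y_{j,b}-6y_{j,b}^2 .$$
This is $O(\varepsilon_j)$ for $0.1\le|w|\le0.9$, and it has at most a double pole at $0$.

Let $\mathcal V=\mathbb E\,v_{j,b}$. Replacing $b$ by $\omega b$ shows that $\mathcal V(w)=\omega^4\mathcal V(\omega w)$. So only powers $w^k$ with $k\equiv2\pmod 6$ occur. Hence $\mathcal V$ is holomorphic for $|w|\le0.9$, and $\mathcal V(0)=0$.

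Let $M=\max_{|w|=0.7}|\mathcal V|$. By symmetry, the maximum is attained at some $w$ with $|\arg w|\le\pi/6$. There $0.3\le|w-1|\le0.53$, and
$$v_{j,b}(w)=(1+t)^{-4}\,v_{i,b'}\Big(\frac{w-1-d}{1+t}\Big)=v_{i,b'}(w-1)+O(\varepsilon_i\varepsilon_j).$$
By (4.1), $\mathcal V(w)=\mathcal V(w-1)+O(\mathcal E)$. Schwarz's lemma gives $M\le\frac{0.53}{0.7}M+C\mathcal E$. Thus $M=O(\mathcal E)$.

The function $\mathcal Y=\mathbb E\,y_{j,b}$ has zero $w^4$ coefficient, and on $|w|\le0.7$ it satisfies
$$\mathcal Y''-12\wp\mathcal Y=\mathcal V+6\,\mathbb E\,y_{j,b}^2=O(\mathcal E).$$
The recursion (3.1), rescaled to a small fixed disk and without its quadratic term, gives $\mathcal Y,\mathcal Y'=O(\mathcal E)$ on that disk. Gronwall's lemma along rays extends this to $|w|\le0.7$.

Finally, for $|w-\frac12|\le0.1$, expand the identity
$$(\wp+y_{j,b})(w)=(1+t)^{-2}(\wp+y_{i,b'})\Big(\frac{w-1-d}{1+t}\Big).$$
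The result is
$$y_{j,b}(w)-y_{i,b'}(w-1)=-d\,\wp'(w)-t\big(2\wp(w)+(w-1)\wp'(w)\big)+O(\varepsilon_i^2+\varepsilon_j^2).$$
The left side averages to $O(\mathcal E)$. The functions multiplying $d$ and $t$ are linearly independent, since both are nonzero and only the first has a pole at $1$. So $\mathbb E\,d=O(\mathcal E)$. ∎

Let $\mu(\rho)=\min(\rho^2,2)$ for $\rho\ge1/2$, and $\mu(\rho)=0$ otherwise.

**Lemma 4.2.** $\mathcal L:=1-\operatorname{Av}\mu(\rho_j)\ge-C\mathcal E$.

*Proof.* Let $\alpha_j$ be the area of the Voronoi cell of $z_j$ divided by $\sqrt3/2$. Then $\operatorname{Av}\alpha_j=1$. If $j$ carries frames, its cell is determined by its six neighbours, and Taylor expansion gives
$$\alpha_j=\rho_j^2\Big(1+\tfrac13\sum_b\operatorname{Re}d(j,b)+O(\varepsilon_j^2)\Big).$$

Fix a Lipschitz cutoff $0\le\psi\le1$, supported in $[1/3,3]$ and equal to $1$ on $[1/2,2]$. Put $\psi_j=\psi(\rho_j)1_{\varepsilon_j\le\varepsilon_0}$. Proposition 4.1 with the weight $\rho^2\psi(\rho)$ gives
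$$\operatorname{Av}\big[\psi_j\rho_j^2+(1-\psi_j)\alpha_j\big]=1+O(\mathcal E).$$
If $\varepsilon_j\le\varepsilon_0$, the bracket is at least $\mu(\rho_j)$. For $\rho_j\ge2$ this holds because the cell contains a disk of radius $3/4$, so that $\alpha_j\ge2$. The remaining sites form a fraction $O(\mathcal E)$, and $\mu\le2$. ∎

## 5. Proof of Theorem 1 and Corollary 2

Put
$$\mathcal N=\operatorname{Av}\min\big(1,(\rho_j-1)^2\big),\qquad \mathcal X=\mathcal E+\mathcal N+|\mathcal L|.$$
Call $j$ *good* if $\varepsilon_j\le\varepsilon_0$ and $1/2\le\rho_j\le2$, and *bad* otherwise. Bad sites form a fraction $O(\mathcal X)$. A good centre is at distance at least $0.47$ from every other centre. Write $\operatorname{Av}'$ for $\frac1n\sum_{j\text{ good}}$.

For good $j$, define
$$\eta_j=\varepsilon_j+|\rho_j-1|,\qquad \zeta_j=(\rho_j/b)^6,\qquad R_m(j)=S_m(j)-\zeta_j^{m/6}G_m .$$
The unit complex number $\zeta_j$ records the local orientation. The last term of $R_m$ is read as $0$ when $6\nmid m$. We have $\operatorname{Av}'\eta_j^2\le C\mathcal X$, and Lemma 3.3 then gives $\operatorname{Av}\theta_j^2\le C\mathcal X$.

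The $w^{m-2}$ coefficient of $y_{j,b}$ is $(m-1)(b^mS_m-G_m)$. This yields
$$|R_m(j)|\le C^m\eta_j\quad(m\ge2),\qquad \big|\operatorname{Av}'\bar\zeta_j^{\,m/6}R_m(j)\big|\le C^m\mathcal X\quad(6\mid m).\tag{5.1}$$
The first bound is Cauchy's estimate. For the second, write
$$\bar\zeta_j^{\,m/6}R_m=-\tfrac m2G_m(\rho_j^2-1)+(b^mS_m-G_m)+O(C^m\eta_j^2).$$
Then use $\operatorname{Av}'(\rho_j^2-1)=-\mathcal L+O(\mathcal E+\mathcal N)$, and Proposition 4.1 with the cutoff of Lemma 4.2.

### Step 1: the three-body term

Starred quantities refer to the hexagonal array. We claim that
$$J-J^*\ge c\,a^{12}(Q+\mathcal X).\tag{5.2}$$

For all $\rho\in(0,\infty]$,
$$\rho^{-12}-1+6(\mu(\rho)-1)\ge c\min\big(1,(\rho-1)^2\big).$$
On $[1/2,\sqrt2]$ this follows from strict convexity, and elsewhere the left side is at least $5$. Averaging and using Lemma 4.2 gives
$$\operatorname{Av}|S_6|^2/G_6^2-1\ge c\mathcal N+6|\mathcal L|-C\mathcal E .$$
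For every multiple $m$ of $6$, (5.1) gives
$$\operatorname{Av}'|S_m|^2\ge G_m^2-C^m\mathcal X.\tag{5.3}$$
Insert these bounds in (2.2), using (5.3) for $m\ge12$. We get
$$J-J^*\ge a^{12}\big(Q+c\mathcal N+c|\mathcal L|-C\mathcal E\big)-Ca^{24}\mathcal X .$$
Since $\mathcal E\le CaQ$ by Lemma 3.1, (5.2) follows for small $a$.

### Step 2: pair sums

Let $\sum'$ denote $\frac1n$ times the sum over ordered pairs $(z_i,z_j)$ of distinct good points of $Z$, modulo $L$. We first show that
$$\sum{}'\ |\zeta_i-\zeta_j|^2\,|z_i-z_j|^{-8}\le C\mathcal X.\tag{5.4}$$

For good $l$, let $\tilde\eta_l=1$ if one of its six neighbours is bad, and $\tilde\eta_l=\eta_l$ otherwise. Then $\operatorname{Av}'\tilde\eta_l^2\le C\mathcal X$.

At a good site other than $z_i$, one of the six neighbours lies within $35^\circ$ of the direction of $z_i$. Stepping to it reduces the distance to $z_i$ by a fixed amount. Let $r=|z_i-z_j|$. Starting from $z_j$, this walk reaches $z_i$ or a bad site within $Cr$ steps. A step from $l$ to a good neighbour changes $\zeta$ by $O(\varepsilon_l)$. In both cases,
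$$|\zeta_i-\zeta_j|^2\le Cr\sum_{l\text{ good},\ |z_l-z_i|\le r}\tilde\eta_l^2 .$$
Each $l$ is used by $O(2^{4k})$ pairs with $r\sim2^k$. Since $\sum_k2^{(1+4-8)k}<\infty$, (5.4) follows.

Now let $k\in\{6,12,\dots\}$, $l\ge0$ and $m=k+l+2$. We claim that
$$\sum{}'\ \bar\zeta_i^{\,k/6}\,\bar\zeta_j^{\,(l+2)/6}(z_i-z_j)^{-m}=G_m+O(C^m\mathcal X)\qquad\text{if }6\mid l+2,\tag{5.5}$$
$$\sum{}'\ \bar\zeta_i^{\,k/6}\,\overline{R_{l+2}(j)}\,(z_i-z_j)^{-m}=O(C^m\mathcal X).\tag{5.6}$$

In both sums we may replace $\zeta_i$ by $\zeta_j$, at a cost $O(C^m\mathcal X)$. For (5.6), this follows from Cauchy–Schwarz, (5.1) and (5.4). In (5.5) the kernel is symmetric in $i$ and $j$, so the error equals
$$-\tfrac12\sum{}'\ \big(\bar\zeta_i^{\,k/6}-\bar\zeta_j^{\,k/6}\big)\big(\bar\zeta_i^{\,(l+2)/6}-\bar\zeta_j^{\,(l+2)/6}\big)(z_i-z_j)^{-m},$$
and (5.4) applies.

We may then include the bad points $z_i$ at the same cost, because $\sum_{z_j\text{ good}}|z_i-z_j|^{-m}\le C^m$ for each of them. The sum over $i$ is now $S_m(j)=\zeta_j^{m/6}G_m+R_m(j)$. Both claims follow from (5.1).

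### Step 3: all higher interactions

We use (2.1) together with the expansion
$$(z_j+w-z_i)^{-k-2}=(-1)^k\sum_{l\ge0}\binom{k+l+1}{l}w^l(z_i-z_j)^{-k-l-2}.\tag{5.7}$$

First take $Z=\Lambda$. Then $T$ couples $e_k$ to $e_l$ only if $6\mid k+l+2$. For holomorphic mean-zero $p$, the $e_l$ coefficient of $Tp$ is at most $(Ca)^{l+2}\|p\|$. In particular $\|T_0p\|\le\frac12\|p\|$.

So the optimal fields in Lemma 2.1 have the form
$$s^*=\sum_{k=6,12,\dots}s_ke_k,\qquad q^*=\sum_{l=4,10,\dots}q_le_l,\qquad g^*+q^*=\sum_{l=4,10,\dots}p_le_l,$$
with $|s_k|\le(Ca)^{k+2}$ and $|p_l|\le(Ca)^{l+2}$.

For a general packing, use in (2.3) the trial fields
$$s=\sum_{j\text{ good}}\sum_k\zeta_j^{k/6}s_ke_k^j,\qquad q=\sum_{j\text{ good}}\sum_l\zeta_j^{(l+2)/6}q_le_l^j .$$
They have mean zero, and $\|s\|\le\|s^*\|$, $\|q\|\le\|q^*\|$. On a good disk, the $e_l^j$ coefficient of $g+q$ is
$$\zeta_j^{(l+2)/6}p_l+(l+1)a^{l+2}R_{l+2}(j).$$
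By (5.5)–(5.7), the good disks contribute $\langle Ts^*,g^*+q^*\rangle$ to $\langle Ts,g+q\rangle$, up to an error of at most
$$\sum_{k\ge6,\ l\ge0}(Ca)^{2(k+l+3)}\mathcal X\le Ca^{18}\mathcal X .$$

On the bad disks, $q=0$ and $|Ts|\le Ca^{16}$. By (5.3) and (5.2),
$$\|g1_{\rm bad}\|^2\le J-J^*+Ca^{12}\mathcal X\le C(J-J^*).$$
So the bad disks contribute at most $Ca^{16}\mathcal X^{1/2}(J-J^*)^{1/2}$ in absolute value.

By (5.2), both errors are at most $Ca^6(J-J^*)$. Therefore
$$\Delta-\Delta^*\ge(1-Ca^6)(J-J^*)\ge c\,a^{12}(Q+\mathcal X).$$
This proves the inequality in Theorem 1.

If $\Delta=\Delta^*$, then $\mathcal X=0$, so $\varepsilon_j=0$ and $\rho_j=1$. Lemma 3.3 gives $b^2u(z_j+bw)\equiv\wp(w)$. Hence $Z=z_j+b\Lambda$. ∎

**Proof of Corollary 2.** Lemma 2.1 gives $\Delta\ge J$. For $a$ up to an absolute $a_0$, (5.2) gives $J\ge J^*\ge5G_6^2a^{12}$. For $a>a_0$, shrink the disks to radius $a_0$, keeping their centres. By (2.2) this does not increase $J$, so $J\ge5G_6^2a_0^{12}$. The exponent is sharp because $\Delta^*\le\frac43J^*=O(\phi^6)$ as $\phi\to0$. ∎

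## 6. Proof of Theorem 3

Notation starts afresh, and the disks now have radius $1$. By Keller–Dykhne duality (see [Mil]), $A(\sigma)^{-1}$ is the $90^\circ$ rotation of $A(1/\sigma)$. So it suffices to treat $\sigma\le\delta^2$. We take $\sigma>0$. All estimates, including $o(1)$ terms as $\delta\to0$, are uniform in $\sigma$, and so they pass to $\sigma=0$.

We have
$$|\mathbb T|\operatorname{tr}A=\min\int_{\mathbb T}\sigma_Z|\nabla F|^2,$$
where the minimum is over planar maps $F$ with $F-\mathrm{id}$ periodic.

For a nearly equilateral triangle $t$ with sides $2+\delta_k$, where $\delta_k\ge0$ is small, put $W_t(F)=\int_t\sigma_t|\nabla F|^2$. Here $\sigma_t=\sigma$ on the three unit sectors at the vertices, and $\sigma_t=1$ elsewhere. Let $t^*$ be the equilateral triangle of side $2+\delta$, so that $|\mathbb T|=2n|t^*|$. Put $\gamma=2/(3\pi)$.

### Step 1: a trial map

Let $s_k=\delta_k+\delta^{3/2}$. Let $\xi_k$ be the distance to side $k$, and let $z_t$ be the centroid. Define
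$$g_k=\min\Big\{1,\frac{\arctan(\xi_k/\sqrt{s_k})}{\arctan(s_k^{-1/4})}\Big\},\qquad F_t(z)=z+(z_t-z)g_1g_2g_3 .$$
Then $F_t=\mathrm{id}$ on $\partial t$. Outside the sectors, $F_t$ is constant except in three disjoint necks $\{\xi_k\le s_k^{1/4}\}$.

Neck $k$ has area $O(s_k^{3/4})$, and its width at $\xi_k=\xi$ is at most $(s_k+\xi^2)(1+\xi^2)$. In it, $|z_t-z|^2=\frac13+o(1)$. Moreover
$$\int(s_k+\xi^2)\,g_k'(\xi)^2\,d\xi=\sqrt{s_k}\,/\arctan(s_k^{-1/4}).$$
The sectors contribute at most $C\sigma\sum s_k^{-1/2}\le C\delta^{5/4}$. Hence, as $\max(\delta,\delta_1,\delta_2,\delta_3)\to0$,
$$W_t(F_t)\le(\gamma+o(1))\sum_k\sqrt{\delta_k}+C\delta^{3/4}.\tag{6.1}$$

### Step 2: the hexagonal solution

Let $F^*$ be the minimizer for the hexagonal array, normalized so that $F^*-\mathrm{id}$ has mean zero. By uniqueness, it commutes with all symmetries of the array. Put
$$W^*=W_{t^*}(F^*)=2h|t^*|,\qquad K=F^*-F_{t^*}.$$
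We claim that
$$W^*=(3\gamma+o(1))\sqrt\delta,\qquad \int_{t^*}\sigma_{t^*}\big(|K|^2+|\nabla K|^2\big)=o(\sqrt\delta).\tag{6.2}$$

Copies of $F_{t^*}$ glue to an admissible map, so (6.1) gives the upper bound on $W^*$.

Let $\Omega^*$ be $t^*$ with the sectors removed. It satisfies Poincaré's inequality uniformly in $\delta$. Indeed, its part where all $\xi_k>0.1$ is a uniformly Lipschitz domain. Each point with $\xi_k\le0.1$ is joined to that part by a segment of length $0.1$ normal to side $k$.

By rotational symmetry, $F^*$ has mean $z_{t^*}$ on $\Omega^*$. So $\|F^*-z_{t^*}\|_{L^2(\Omega^*)}=o(1)$.

In one neck, use coordinates $(\xi,y)$ with $\xi=\xi_k$, $|y|\le w(\xi)/2$ and
$$w(\xi)=\delta+2-2\sqrt{1-\xi^2}\ge\delta+\xi^2.$$
The $\xi$-component $f$ of $F^*$ vanishes at $\xi=0$, by reflection symmetry. Its mean is $1/\sqrt3+o(1)$ on some section $\xi=\xi_0\in[0.1,0.2]$.

The field $\mathbf j=(1/w,\ yw'/w^2)$ is divergence-free, is tangent to the circles, and has unit flux. On $\{0<\xi<\xi_0\}$ we therefore have
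$$\int\mathbf j\cdot\nabla f=\frac1{\sqrt3}+o(1),\qquad \int|\mathbf j|^2\le\frac{\pi}{2\sqrt\delta}+C .$$
By Cauchy–Schwarz, each neck carries energy at least $(\gamma-o(1))\sqrt\delta$. This proves the first claim in (6.2).

Minimality of $F^*$ gives $W_{t^*}(K)=W_{t^*}(F_{t^*})-W^*=o(\sqrt\delta)$. By symmetry, $K$ has mean zero on $\Omega^*$, and its periodic extension has mean zero on each disk. Poincaré's inequality gives the second claim.

### Step 3: an exact inequality for triangles close to $t^*$

For $x$ near $\mathbf 1=(1,1,1)$, let $t_x$ have sides $2+\delta x_k$. Position it so that the affine map $L_x:t^*\to t_x$ is analytic in $x$ and $L_x-\mathrm{id}=O(\delta|x-\mathbf 1|)$. Let $L_x'$ be its linear part.

We need a map $t^*\to t_x$ that preserves the sectors. Let $v_k$ be the vertices of $t^*$, let $\ell_k$ be the barycentric coordinates, and let $d_k=|z-v_k|-1$. Put
$$\Psi^k_x(z)=L_xv_k+|z-v_k|\frac{L_x'(z-v_k)}{|L_x'(z-v_k)|}.$$
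Define $\Psi_x=\Psi_x^k$ on sector $k$. On $\Omega^*$ define
$$\Psi_x=\frac{\sum_kN_k\Psi_x^k}{\sum_kN_k},\qquad N_k=\ell_k\prod_{l\ne k}d_l .$$

On $\Omega^*$, the two smallest $d_k$ sum to at least $\delta$. The corresponding $\ell_k$, and the largest $d_k$, are bounded below. So $\sum N_k\ge c\delta$.

Each $\Psi^k_x-\mathrm{id}$ is $O(\delta|x-\mathbf 1|)$ in Lipschitz norm. It follows that $|\nabla\Psi_x-I|\le C|x-\mathbf 1|$. Thus $\Psi_x$ is a uniformly bi-Lipschitz map of $t^*$ onto $t_x$ that preserves sectors and sides. Its restriction to a side is determined by the image side alone.

Put $K_x=(L_x'K)\circ\Psi_x^{-1}$. On each side of $t^*$, $K$ is parallel to that side. By this and the symmetry of $K$, **the trace of $K_x$ on a side of $t_x$ depends only on that side**. Define
$$e(x)=\delta^{-1/2}\min\{W_{t_x}(F):F=\mathrm{id}+K_x\text{ on }\partial t_x\}.$$
This function is symmetric in $x_1,x_2,x_3$. By (6.1), (6.2) and the trial map $F_{t_x}+K_x$,
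$$e(\mathbf 1)=\delta^{-1/2}W^*=3\gamma+o(1),\qquad e(x)\le\gamma\sum_k\sqrt{x_k}+o(1).\tag{6.3}$$

The function $e$ extends holomorphically to a fixed complex neighbourhood of $\mathbf 1$, with a uniform bound. To see this, pull the problem back by $\Psi_x$, reading $|\cdot|$ as the square root of the sum of squares. The coefficient matrix becomes $\sigma_{t^*}M_x$, with $M_x$ holomorphic in $x$ and $|M_x-I|\le\frac12$. The boundary data have the holomorphic extension
$$\Psi_x+(L_xz_{t^*}-\Psi_x)g_1g_2g_3+L_x'K,$$
where the $g_k$ are those of $t^*$. Its energy is $O(\sqrt\delta)$. The Lax–Milgram lemma now gives a solution that is holomorphic in $x$, with energy $O(\sqrt\delta)$.

By Montel's theorem, the functions $e$ form a normal family. By (6.3), any limit as $\delta\to0$ touches $\gamma\sum\sqrt{x_k}$ from below at $\mathbf 1$. So its gradient there is $\frac\gamma2\mathbf 1$, and its Hessian is at most $-\frac\gamma4I$.

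Cauchy's estimates bound the third derivatives uniformly. Hence there is an absolute $r>0$ such that, for small $\delta$ and $|x-\mathbf 1|\le r$,
$$e(x)\le e(\mathbf 1)+\lambda\sum_k(x_k-1)-\tfrac\gamma{16}|x-\mathbf 1|^2,\qquad\lambda:=\partial_1e(\mathbf 1)=\tfrac\gamma2+o(1).$$

With $\alpha=(2+\delta)/(2\sqrt3)$, the area satisfies
$$|t_x|=|t^*|+\alpha\delta\sum_k(x_k-1)+O(\delta^2|x-\mathbf 1|^2).$$
Put $p=\lambda/(\alpha\sqrt\delta)$, and give every triangle $t$ the *allowance*
$$B(t)=W^*+p\,(|t|-|t^*|).$$
The linear terms match exactly, so
$$\sqrt\delta\,e(x)\le B(t_x)-c\sqrt\delta\,|x-\mathbf 1|^2\qquad(|x-\mathbf 1|\le r).\tag{6.4}$$

Next suppose that $|x-\mathbf 1|>r$ and $0\le\delta x_k\le\delta_*$ for all $k$. By (6.1) and (6.2),
$$\delta^{-1/2}\big(B(t_x)-W_{t_x}(F_{t_x})\big)\ge\tfrac\gamma2\sum_k(\sqrt{x_k}-1)^2-\epsilon\,(1+|x|),$$
where $\epsilon\to0$ as $\delta_*,\delta\to0$. On this range the sum is at least $c(1+|x|)$. So we can fix an absolute $\delta_*$ such that, for small $\delta$,
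$$W_{t_x}(F_{t_x})\le B(t_x)-c\sqrt\delta.\tag{6.5}$$

### Step 4: gluing

Add $n'$ auxiliary points per period to $Z$, keeping all distances at least $2$, until no further point can be added. These points carry no disks. Take a periodic Delaunay triangulation. It has $2(n+n')$ triangles per period.

All circumradii are less than $2$. So all sides lie in $[2,4)$, all angles lie in $(30^\circ,120^\circ)$, and all areas are at least $\sqrt3$. Each vertex belongs to fewer than $12$ triangles.

Classify the triangles as follows.

- A triangle is *far* if it has an auxiliary vertex or a side longer than $2+\delta_*$.
- Any other triangle is congruent to some $t_x$. It is *near* if $|x-\mathbf 1|\le r$, and *intermediate* otherwise.

Let $N_f$ and $N_i$ count the far and the intermediate triangles. We claim that
$$2n'+\sum_{t\text{ far}}(|t|-|t^*|)\ge cN_f.\tag{6.6}$$

Call a triangle *long* if it has a side longer than $2+\delta_*$. By compactness, a long triangle with all angles at most $110^\circ$ has area at least $\sqrt3+\nu$, for some fixed $\nu>0$.

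A triangle with an angle above $110^\circ$ has its longest side above $3.2$. Its neighbour across that side is long. By the Delaunay property, the neighbour's opposite angle is below $70^\circ$. Neither of its other angles exceeds $110^\circ$, since that would force a side longer than $4$.

So at least a quarter of the long triangles have area at least $\sqrt3+\nu$. At most $12n'$ far triangles are not long, and $|t^*|=\sqrt3+O(\delta)$. This proves (6.6).

Let $\chi$ be the piecewise affine function that equals $1$ at vertices belonging only to near triangles, and $0$ at all other vertices. Define a trial map $F$ as follows.

| Triangle | Map $F$ | Upper bound on the energy |
|---|---|---|
| near, $\chi\equiv1$ | the minimizer defining $e(x)$ | $B(t)-c\sqrt\delta\,\lvert x-\mathbf 1\rvert^2$, by (6.4) |
| near, $\chi\not\equiv1$ | $F_t+\chi K_x$ | $B(t)+o(\sqrt\delta)$, by (6.1) and (6.2) |
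| intermediate | $F_t$ | $B(t)-c\sqrt\delta$, by (6.5) |
| far | $\mathrm{id}$ | $C$ |

If $\chi\not\equiv0$ on a side, both adjacent triangles are near, and both traces equal $\mathrm{id}+\chi K_x$. On every other side both traces equal $\mathrm{id}$. So $F$ is admissible.

The second row contains at most $36(N_i+N_f)$ triangles. Since the areas sum to $2n|t^*|$,
$$\sum_tB(t)=2nW^*-2n'(p|t^*|-W^*)\le2nW^*-2n'p .$$
Add the energies, and use (6.6) and $p\ge c\delta^{-1/2}$. For small $\delta$ we obtain
$$|\mathbb T|\operatorname{tr}A\le2nW^*-c\sqrt\delta\,\Big(N_f+N_i+\sum_{t\text{ near},\ \chi\equiv1}|x-\mathbf 1|^2\Big).$$
Since $2nW^*=2h|\mathbb T|$, this gives $\operatorname{tr}A\le2h$. Equality forces $n'=0$ and every triangle to be equilateral of side $2+\delta$. Then $Z$ is a translate of a hexagonal lattice. ∎
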